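\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tFSA}{\widetilde{\mathbf{FWS}}_A}
\newcommand{\FSA}{\mathbf{FWS}_A}
\newcommand{\TA}{\mathbf{T}_A}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Adm}{\overline{\mathrm{Adm}}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of representation stability for admissible covers}
\author{Claude}
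\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mbar^A_{g,n}$ be the moduli space of pointed admissible covers with finite abelian group $A$. We show, by counting half-edges in a stable graph, that the groups $H_i(\Mbar^A_{g,n};\bbQ)$ are generated under gluing of rational tails by classes with $n\le 3i+1$. This simplifies and sharpens a theorem of Chang-Lee, Kannan and Tosteson, whose bound is $g+5i$. It also yields their rationality theorem for the Betti numbers, with fewer possible poles. Their category acts by gluing exactly when the Sylow $2$-subgroup of $A$ is cyclic, and we give a replacement that acts for every $A$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite abelian group $A$. A point of the moduli space $\Mbar^A_{g,n}$ of Jarvis--Kaufmann--Kimura \cite{JKK} is an admissible $A$-cover of a stable $n$-pointed curve of genus $g$, with a lift of each marking. Chang-Lee, Kannan and Tosteson \cite{CKT} studied how its homology in a fixed degree grows with $n$. We give a simpler proof of their finite generation theorem, with a bound that does not involve the genus. The numerical consequence is as follows.

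\begin{mainthm}\label{thmA}
For every finite abelian group $A$ and all $i,g\ge0$, there are a polynomial $P(t)$ and integers $d_j\ge0$ such that
\[
\sum_n \dim_\bbQ H_i(\Mbar^A_{g,n};\bbQ)\,t^n=\frac{P(t)}{\prod_{j=1}^{(3i+1)|A|^2}(1-jt)^{d_j}}.
\]
\end{mainthm}

In \cite[Theorem A]{CKT} the product runs up to $(g+5i)|A|^2$. The factors are printed there as $1+jt$, which is a sign slip, since the series has nonnegative coefficients.

\subsection{The categories $\TA$ and $\tFSA$}
A \emph{labelled set} is a nonempty finite set $X$ with a function $\ell\colon X\to A$. Let $\Mbar^A_{g,X}(\ell)$ be the space of covers marked by $X$ with monodromy $\ell$, and put
\[
\cV_{i,g}(X,\ell)=H_i\bigl(\Mbar^A_{g,X}(\ell);\bbQ\bigr).
\]
Gluing a fixed cover of a genus-zero curve at a marking induces a map between these groups. The map depends only on the connected component of moduli space containing that cover, which we call a \emph{tail}. Surjections with a tail on each fibre form a category $\TA$. The category $\tFSA$ of \cite{CKT} is designed to index the same gluing maps combinatorially. Both are defined in Section~\ref{sec:modules}.

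\begin{mainthm}\label{thmB}
Let $i,g\ge 0$.
\begin{enumerate}
\item For every $A$, gluing makes $\cV_{i,g}$ a $\TA\op$-module, finitely generated in degree at most $3i+1$.
\item If the Sylow $2$-subgroup of $A$ is cyclic, gluing makes $\cV_{i,g}$ an $\tFSA\op$-module, finitely generated in degree at most $3i+1$.
\end{enumerate}
\end{mainthm}

The number $3i+1$ equals $1$ for $(i,g)=(0,0)$ and is at most $g+5i$ otherwise, so the bounds of \cite[Theorem B]{CKT} follow.

That theorem is stated for $\tFSA$ with no hypothesis on $A$, and on this point it needs a correction. Its module structure rests on a classification of connected components from \cite{BCK}, which the corrected version of that paper asserts only for cyclic groups of prime order. Proposition~\ref{prop:compare} shows that if $A$ contains $(\bbZ/2)^2$, then no choice of tails makes the construction of \cite{CKT} functorial, already for $i=g=0$. Thus (2) covers every group for which the construction can be carried out, and (1) proves generation under the same gluing maps for all groups. For the remaining groups we make no claim about $\tFSA\op$-structures of some other origin.

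The proof of generation has one geometric input: a class of degree $i$ comes from the boundary once there are more than $i+3$ markings. Iterating this writes a class as a sum of stable graphs with classes at the vertices. The vertices of positive degree have few half-edges, and adjacent vertices of degree zero can be merged. If $n>3i+1$, two markings must then share a vertex of degree zero, and there they can be made to collide. This argument replaces the shifted modules, convolution products, auxiliary modules and induction on $(i,g)$ in \cite{CKT}. It also avoids Harer's theorem on the cohomological dimension of mapping class groups.

\subsection{Unpointed admissible $A$-covers}
Forgetting the lifts gives the spaces $\Adm^A_{g,X}(\ell)$ of \cite{ACV}. Here the choice of tails does not matter, and the category $\FSA$ of labelled sets and surjections acts for every $A$.

\begin{maincor}\label{corC}
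For every $A$, the $\FSA\op$-module $(X,\ell)\mapsto H_i(\Adm^A_{g,X}(\ell);\bbQ)$ is finitely generated in degree at most $3i+1$.
\end{maincor}

The bound in \cite[Corollary C]{CKT} is $|A|(g+5i)$.

\subsection{Relation to other work}
Apart from \cite{CKT}, the closest work is Tosteson's paper \cite{Tos} on trivial $A$. It proves the vanishing for $n>i+3$ by a fibration argument and uses the WDVV relation to bring two markings together. We borrow both ideas. Tosteson works with the spectral sequence of a stratification and obtains a bound of order $g^2i^2$. The use of purity to lift classes to the normalized boundary is due to Arbarello--Cornalba \cite{AC} and is also central to \cite{CKT}. What we add is to sort the vertices by homological degree, merge those of degree zero whatever their genus, and count along a spanning tree.

For trivial $A$, finite generation results that are uniform in the genus and allow more operations are due to Canning--Larson--Payne \cite{CLP} and Chen \cite{Chen}. Chen similarly bounds the number of nontrivial vertices, using additivity of a Morse index. The standard covers and braid moves of Section~\ref{sec:modules} go back to \cite{JKK}; see also \cite{Pet}. Section~\ref{sec:hilbert} adapts the Gr\"obner and Fourier methods of Sam--Snowden \cite{SS17,SS19}.

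\subsection{Summary of paper}
Section~\ref{sec:moduli} recalls the moduli spaces and proves the boundary lemma. Section~\ref{sec:modules} constructs the module structures. Section~\ref{sec:generation} proves Theorem~\ref{thmB} and Corollary~\ref{corC}; the generation bound uses only Lemma~\ref{lem:boundary} and Section~\ref{sec:TA}. Theorem~\ref{thmA} is deduced in Section~\ref{sec:hilbert}, and Section~\ref{sec:questions} records two questions.

\section{Pointed admissible $A$-covers}\label{sec:moduli}

We work over $\bbC$, with coarse moduli spaces and rational coefficients. An \emph{admissible $A$-cover} of a stable curve $(C,(p_x)_{x\in X})$ is a nodal curve $E$, possibly disconnected, with an $A$-action whose quotient is $C$. The action is free away from the nodes and markings of $C$. The nodes of $E$ are the points over nodes of $C$, and the stabilizer of a node acts on its two tangent lines by inverse characters. The cover is \emph{pointed} if lifts $\tilde p_x\in E$ are given. Its \emph{monodromy} $\ell(x)\in A$ is the element by which a small positive loop around $p_x$ acts. The group $A^X$ acts on $\Mbar^A_{g,X}(\ell)$ by translating the lifts.

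By \cite[Theorem 2.4]{JKK}, the moduli stack is a smooth Deligne--Mumford stack, flat, proper and quasi-finite over the stack of stable curves. Hence $\Mbar^A_{g,X}(\ell)$ is projective with finite quotient singularities, and \emph{each of its connected components surjects onto $\Mbar_{g,X}$}.

Two markings with opposite monodromies can be glued by identifying their lifts and extending equivariantly. A marking with monodromy $0$ can be forgotten if the resulting type is stable \cite[\S2.2]{JKK}. By a \emph{graph} we mean a connected stable graph $\Gamma$ of genus $g$ with legs $X$, together with an extension of $\ell$ to all half-edges that takes opposite values on the two halves of each edge. Write $H_v$ for the set of half-edges at a vertex $v$, including legs. There is a gluing map
\[
\gl_\Gamma\colon\prod_v\Mbar_v\longrightarrow\Mbar^A_{g,X}(\ell),\qquad \Mbar_v=\Mbar^A_{g_v,H_v}(\ell|_{H_v}),
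\]
and the edges may be glued one at a time in any order. Conversely, a cover can be unglued at any node of $C$ by choosing a point of $E$ above it.

\subsection{Homology carried by the boundary}

\begin{lemma}\label{lem:boundary}
If $|X|>i+3$, then $H_i(\Mbar^A_{g,X}(\ell))$ is spanned by the images of the maps $(\gl_\Gamma)_*$ for graphs $\Gamma$ with one edge.
\end{lemma}

\begin{proof}
Put $n=|X|$ and $M=\Mbar^A_{g,X}(\ell)$. Let $U\subset M$ be the locus where $C$ is smooth, and let $D$ be its complement. Consider the map $U\to\mathcal M_{g,3}$ that forgets the cover and all but three markings. Each fibre is the quotient by a finite group of a finite covering space $Z$ of the space of $n-3$ distinct ordered points on a thrice-punctured curve. This configuration space is smooth and affine of dimension $n-3$. So it, and therefore $Z$, is homotopy equivalent to a CW complex of dimension at most $n-3$ \cite{AF}. By Poincar\'e duality, $H^j_c(Z)=0$ for $j<n-3$. The Leray spectral sequence with compact supports gives $H^i_c(U)=0$, so $H^i(M)\to H^i(D)$ is injective.

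The one-edge gluing maps combine to a surjection $\widetilde D\to D$ of projective varieties. For any such surjection, the kernel of $H^i(D)\to H^i(\widetilde D)$ has weights less than $i$ (apply \cite[Proposition 8.2.5]{Del} to a resolution of $\widetilde D$). On the other hand, $H^i(M)$ is pure of weight $i$, because $M$ is projective and a rational homology manifold \cite[Th\'eor\`eme 8.2.4]{Del}. Hence $H^i(M)\to H^i(\widetilde D)$ is injective. The lemma is the dual statement.
\end{proof}

\section{Module structures on homology groups}\label{sec:modules}

For a surjection $f\colon X\to Y$ and a function $\ell$ from $X$ to an abelian group, write $(f_*\ell)(y)=\sum_{f(x)=y}\ell(x)$. The objects of all our categories are labelled sets. A morphism $(X,\ell)\to(Y,\ell')$ of $\FSA$ is a surjection $f$ with $f_*\ell=\ell'$. A morphism of $\tFSA$ is a pair $(f,\gamma)$, where $f$ is such a surjection and $\gamma\in A^X$, and
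\[
(f_2,\gamma_2)\circ(f_1,\gamma_1)=(f_2f_1,\ \gamma_1+\gamma_2f_1).
\]
A \emph{$\mathbf C\op$-module} is a contravariant functor from $\mathbf C$ to vector spaces. It is \emph{generated in degree at most $d$} if each of its values is spanned by images of its values on sets of size at most $d$. Our modules have finite-dimensional values, so this implies finite generation. Allowing the empty set would add an isolated object and change nothing.

\subsection{The category $\TA$}\label{sec:TA}

\begin{defn}
If $|S|\ge2$, a \emph{tail} on $(S,\ell)$ is a connected component of $\Mbar^A_{0,S\sqcup\{*\}}(\ell,-\sum\ell)$. To \emph{attach} it at a marking with monodromy $\sum\ell$ is to glue on any one of its covers along $*$. If $|S|=1$, a tail is an element of $A$, and to attach it is to translate the lift by that element.
\end{defn}

Let $\cT(S,\ell)$ be the set of tails, and write the action of $A^S$ on it as $T\mapsto T+\gamma$. We need two properties.
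\begin{enumerate}
\item[(T1)] \emph{The action is transitive.} Every component contains a cover of a fixed marked $\bbP^1$. This cover is determined up to isomorphism by $\ell$, and a deck transformation moves the lift of $*$ to any chosen point of its fibre. Only the lifts indexed by $S$ remain.
\item[(T2)] \emph{Translating a lift by $a$ and then attaching $T$ there is the same as attaching $T+(a,\dots,a)$.} To see this, apply the deck transformation $a$ to the attached cover.
\end{enumerate}

\begin{defn}
A morphism $\phi\colon(X,\ell)\to(Y,\ell')$ of $\TA$ is a morphism $f$ of $\FSA$ with a tail $T_y$ on each fibre $f^{-1}(y)$. The composite $(f',(T'_z))\circ(f,(T_y))$ lies over $f'f$. Its tail over $z$ is obtained by attaching to $T'_z$ the tails $T_y$ with $f'(y)=z$. When $(f')^{-1}(z)=\{y\}$, this means $T_y+(T'_z,\dots,T'_z)$.
\end{defn}

Attaching the tails of $\phi$ gives a map $\Mbar^A_{g,Y}(\ell')\to\Mbar^A_{g,X}(\ell)$, well defined up to homotopy, and so a map $\phi^*$ on homology. By (T2) and the associativity of gluing, $\TA$ is a category and these maps are functorial.

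It remains to fix the values for $g=0$ and $|X|\le2$. We take them to be zero if $i>0$ or $\sum\ell\ne0$. Suppose that $\sum\ell=0$. For $|X|\ge3$, forgetting $*$ gives a bijection
\[
\cT(X,\ell)/A\longrightarrow\pi_0\,\Mbar^A_{0,X}(\ell),
\]
where $A$ acts diagonally, or equivalently on the lift of $*$. Indeed, over a smooth cover $E$ the forgotten lift ranges over $E$ minus the marked fibres, and $A$ permutes the components of this curve transitively. The bijection commutes with attaching tails. We therefore set
\begin{equation}\label{eq:V00}
\cV_{0,0}(X,\ell)=\bbQ[\cT(X,\ell)/A]\qquad\text{whenever }\textstyle\sum\ell=0.
\end{equation}
For $|X|\le 2$ these values agree with \cite[\S6.1]{CKT}. Each $\cV_{i,g}$ is now a $\TA\op$-module.

\subsection{Comparison with $\tFSA$}
A \emph{choice of tails} is a family $\tau(S,\ell)\in\cT(S,\ell)$ that is compatible with label-preserving bijections and is $0$ on singletons. It assigns to a morphism $(f,\gamma)$ of $\tFSA$ the morphism $\Phi(f,\gamma)$ of $\TA$ over $f$ with tails
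\[
\tau(f^{-1}(y),\ell)+\gamma|_{f^{-1}(y)}.
\]
By (T1), every morphism of $\TA$ arises in this way.

The construction of \cite[\S5]{CKT} has this form, with $\tau$ specified by asking that all lifts lie on one connected component of $E$. That condition need not determine a tail. For example, let $A=(\bbZ/2)^2$ and let $\ell=(a,b)$ be a basis. The cover is connected, and its eight triples of lifts form two orbits under the deck group, so there are two tails.

\begin{prop}\label{prop:compare}
If the Sylow $2$-subgroup of $A$ is cyclic, some choice of tails makes $\Phi$ a functor. Otherwise, no choice of tails makes the maps $\Phi(f,\gamma)^*$ an action on $\cV_{0,0}$.
\end{prop}

We first describe the tails. Write $ae_x\in A^S$ for the function with value $a$ at $x$ and $0$ elsewhere.

\begin{lemma}\label{lem:standard}
Each total order $<$ on $S$ determines a tail $\xi_<\in\cT(S,\ell)$, with the following properties.
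\begin{enumerate}
\item If $<'$ arises by exchanging consecutive elements $x<y$, then $\xi_<=\xi_{<'}+\ell(y)e_x$.
\item If $|S|\ge2$, the stabilizer of every tail is the subgroup $R_\ell\subset A^S$ generated by the elements $\ell(x)e_x$ and $\ell(y)e_x+\ell(x)e_y$.
\item If $f\colon S\to S'$ is a weakly increasing surjection, then attaching the tails $\xi_<$ of its fibres to the tail $\xi_<$ of $(S',f_*\ell)$ gives the tail $\xi_<$ of $(S,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For singletons put $\xi_<=0$. For $|S|\ge2$, let $Z$ parametrize distinct points $p_x\in\bbC$, a cover of $\bbP^1$ with monodromy $\ell$ at these points and $-\sum\ell$ at $\infty$, a sheet $\sigma$ over the region $\operatorname{Im}z\gg0$, and lifts $\tilde p_x$. Then $Z$ is a principal covering of configuration space with group $\prod_xA/\langle\ell(x)\rangle$. Taking the limit of $\sigma$ at $\infty$ as the lift of $*$ gives an open surjection from $Z$ to the moduli space of smooth pointed covers. A fibre is swept out by the choices of an affine coordinate and of a sheet tending to the given lift of $*$. Rotating the coordinate permutes these sheets transitively, so the fibres are connected. Removing the boundary from the normal variety $\Mbar^A_{0,S\sqcup\{*\}}$ does not change $\pi_0$. Hence $\pi_0Z=\cT(S,\ell)$.

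To define $\xi_<$, place the $p_x$ on the real line in increasing order, continue $\sigma$ over the upper half-plane, and take all lifts in its closure.

For (1), exchange the two points with $p_x$ passing below $p_y$. The path from $\sigma$ to $\tilde p_x$ then differs from the vertical path by a positive loop around $p_y$, while the other paths remain vertical. Applying this twice shows that a loop around the diagonal $p_x=p_y$ has monodromy $\ell(y)e_x+\ell(x)e_y$. Such loops generate the first homology of configuration space, which gives (2). For (3), let the points of each fibre collide along the real line. The sheet over the upper half-plane degenerates to sheets over the upper half-planes of the components, and these meet above the nodes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Suppose that the Sylow $2$-subgroup is cyclic, and let $m$ be its index, which is odd. Put
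\[
\tau(S,\ell)=\xi_<+\tfrac{m-1}{2}\,c_S,\qquad c_S=\sum_{x<y}\ell(y)e_x.
\]
Exchanging consecutive elements $x<y$ changes this by
\[
\ell(y)e_x+\tfrac{m-1}{2}\bigl(\ell(y)e_x-\ell(x)e_y\bigr)\equiv m\ell(y)e_x\equiv-m\ell(x)e_y\pmod{R_\ell}.
\]
The elements $m\ell(x)$ and $m\ell(y)$ lie in a cyclic $2$-group, so one is a multiple of the other, and the change lies in $R_\ell$. Thus $\tau$ is independent of the order. Given a surjection $f\colon S\to S'$, choose orders making it weakly increasing. Then $c_S=\sum_yc_{f^{-1}(y)}+c_{S'}\circ f$, so Lemma~\ref{lem:standard}(3) and (T2) show that $\Phi$ respects composition.

Otherwise $A$ has a subgroup $K=\langle a,b\rangle\cong(\bbZ/2)^2$. Let $\tau$ be any choice of tails. On a two-element set with equal labels, $\tau$ and $\xi_<$ are both invariant under the transposition, so Lemma~\ref{lem:standard}(2) gives $\tau=\xi_<+(u,u)$ for some $u\in A$. Label $\{1,2,3,4\}$ by $\ell=(a,a,b,b)$. Factor its map to a point through the partition $12|34$, and also through $13|24$. The two blocks of $13|24$ are isomorphic and so receive the same tail. The two composite tails therefore have the forms
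\[
\xi_{1234}+(p,p,q,q)\qquad\text{and}\qquad\xi_{1324}+(p',p',q',q').
\]
Suppose that they are equal. By Lemma~\ref{lem:standard}(1), $R_\ell$ then contains an element $\delta=(r,r+b,s,s)$, and $r,s\in K$ because $R_\ell\subset K^4$. Let $\omega\colon K\times K\to\bbZ/2$ be the nonzero alternating form. The homomorphism $\gamma\mapsto\sum_x\omega(\ell(x),\gamma(x))$ on $K^4$ kills the generators of $R_\ell$, but sends $\delta$ to $\omega(a,b)\ne0$. This is a contradiction.

The two tails remain distinct after being attached to the trivial cover of a three-pointed $\bbP^1$ with all lifts on one sheet, since forgetting one of the other two markings recovers them. So two factorizations of one morphism of $\tFSA$ act differently on $\cV_{0,0}$.
\end{proof}

\section{Finite generation}\label{sec:generation}

\begin{thm}\label{thm:generation}
The $\TA\op$-module $\cV_{i,g}$ is generated in degree at most $3i+1$.
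\end{thm}

\begin{proof}
By \eqref{eq:V00}, the module $\cV_{0,0}$ is spanned by morphisms to a singleton with label $0$, so it is generated in degree $1$. Assume that $(i,g)\ne(0,0)$ and $n=|X|>3i+1$. In particular, $(g,n)$ is stable and differs from $(0,3)$. It suffices to show that $\cV_{i,g}(X,\ell)$ is spanned by classes coming from sets of size $n-1$.

A \emph{graph class} is a class of the form
\[
(\gl_\Gamma)_*\Bigl(\bigotimes_v\alpha_v\Bigr),\qquad\alpha_v\in H_{i_v}(\Mbar_v),\qquad\sum_vi_v=i.
\]
Every class is a graph class for the graph with no edges. Call $v$ \emph{active} if $i_v>0$ and \emph{passive} if $i_v=0$.

\smallskip
\emph{Step 1: split.} If $|H_v|>i_v+3$ for some $v$, apply Lemma~\ref{lem:boundary} and the K\"unneth formula to $\alpha_v$. This rewrites the class as a sum of graph classes with one more edge. A graph has at most $3g-3+n$ edges, so the process ends. We may thus restrict attention to graph classes with $|H_v|\le i_v+3$ for all $v$.

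\smallskip
\emph{Step 2: merge.} If an edge joins two distinct passive vertices, perform that gluing first. This expresses the same class on the contracted graph. The new vertex is passive and the active vertices are unchanged. After repeating, no edge joins distinct passive vertices, and $|H_v|\le i_v+3$ still holds at each active vertex.

\smallskip
\emph{Step 3: count.} Let there be $k$ active and $p$ passive vertices, so that $k\le i$. A spanning tree has $k+p-1$ edges, and each of them uses a half-edge at an active vertex. The number of legs at active vertices is therefore at most
\[
\sum_{v\text{ active}}(i_v+3)-(k+p-1)=i+2k+1-p\le 3i+1-p.
\]
Since $n>3i+1$, more than $p$ legs lie at passive vertices. So some passive vertex $v$ carries two legs $x,y$.

\smallskip
\emph{Step 4: collide.} By linearity, assume that $\alpha_v$ is the class of a point of $\Mbar_v$. We may move this point within its connected component, which surjects onto $\Mbar_{g_v,H_v}$. Move it over a curve on which $x$ and $y$ lie on a smooth rational component with exactly three special points. After ungluing that component if necessary, we may assume that $v$ has genus $0$ and three half-edges.

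As $(g,n)\ne(0,3)$, the third half-edge leads to another vertex. Deleting $v$ leaves a graph $\Gamma'$ whose set of legs is $Y=X/(x\sim y)$. Let $\phi$ be the morphism over $X\to Y$ whose tail on $\{x,y\}$ contains our point and whose other tails are $0$. Then the class equals
\[
\phi^*\,(\gl_{\Gamma'})_*\Bigl(\bigotimes_{w\ne v}\alpha_w\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}]
Part (1) is Theorem~\ref{thm:generation}. For part (2), pull back along the functor $\Phi$ of Proposition~\ref{prop:compare}, which is the identity on objects and surjective on morphisms.

The space $\Adm^A_{g,X}(\ell)$ is the quotient of $\Mbar^A_{g,X}(\ell)$ by $A^X$, so its homology is the space of coinvariants of $\cV_{i,g}(X,\ell)$. We use the coinvariants as the definition in the unstable cases. By (T2) the maps $\phi^*$ descend to coinvariants, and by (T1) they then depend only on the underlying surjection. The result is an $\FSA\op$-module, generated by the images of the generators of $\cV_{i,g}$.
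\end{proof}

\section{Hilbert series}\label{sec:hilbert}

We deduce Theorem~\ref{thmA} from Theorem~\ref{thmB}(1), so that it holds for all $A$. Write $[n]=\{1,\dots,n\}$, and view words of length $n$ as functions on $[n]$. A surjection $h\colon[n']\to[n]$ is \emph{ordered} if $\min h^{-1}(1)<\dots<\min h^{-1}(n)$. For such $h$, the map $w\mapsto wh$ is strictly increasing in the lexicographic order. The following lemma is due to Sam--Snowden \cite[\S8]{SS17}; we recall the argument.

\begin{lemma}\label{lem:words}
Let $\Sigma$ be a set of size $N$, and let $R_n\subset\bbC[\Sigma^n]$ be subspaces preserved by $w\mapsto wh$ for all ordered surjections $h$. Then $\sum_n(\dim R_n)t^n$ is rational, with denominator a product of factors $1-jt$, where $1\le j\le N$.
\end{lemma}

\begin{proof}
Order $\Sigma$, and let $L$ be the set of lexicographically leading words of nonzero elements of the $R_n$. It has $\dim R_n$ words of length $n$. It is closed under inserting a letter anywhere to the right of an occurrence of that letter. Write a word as $s_1w_1\cdots s_rw_r$, where the $s_j$ are the first occurrences of its letters. The subsequence order on words over a finite alphabet is a well-quasi-order \cite{Hig}. So for each $(s_1,\dots,s_r)$ there are finitely many tuples of words $(z_1,\dots,z_r)$ such that the word lies in $L$ exactly when, for one of these tuples, every $z_j$ is a subsequence of $w_j$.

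A finite automaton tests this by recording the first occurrences seen so far and the progress of each greedy subsequence match. It never returns to a state that it has left. Its transfer matrix is therefore triangular, with diagonal entries in $\{0,\dots,N\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $d=3i+1$ and $B=A\times A^\vee$, where $A^\vee$ is the character group. For $u=(\ell,\chi)\in B^n$, let $V(u)$ be the $\chi$-isotypic part of $\cV_{i,g}([n],\ell)\otimes\bbC$ under $A^n$. Given a surjection $f\colon[n]\to[m]$, choose a morphism $\phi$ over $f$ with source $([n],\ell)$, and follow $\phi^*$ by the projection to $V(u)$. By (T2) this map kills every isotypic part except $V(f_*u)$, so we regard it as a map
\[
f^*_u\colon V(f_*u)\to V(u).
\]
By (T1), a different $\phi$ changes it only by a nonzero scalar. Consequently these maps respect composition up to nonzero scalars.

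Choose bases of all $V(w)$ with $w\in B^m$ and $m\le d$, and list their elements as $v_1,\dots,v_r$, where $v_k\in V(w_k)$ and $w_k\in B^{m_k}$. For $f\colon[n]\to[d]$ and $u\in B^n$, set $v_k(f,u)=f_u^*v_k$ if $f$ has image $[m_k]$ and $f_*u=w_k$, and set $v_k(f,u)=0$ otherwise. For fixed $u$ these vectors span $V(u)$, by Theorem~\ref{thmB}(1).

Call $(f,u)$ \emph{$k$-redundant} if $v_k(f,u)$ lies in the span of the $v_{k'}(f',u)$ with $(k',f')$ lexicographically smaller than $(k,f)$. Let $R_{k,n}\subset\bbC[[d]^n\times B^n]$ be spanned by the $k$-redundant pairs. The nonredundant vectors form bases of the $V(u)$. So, with $N=d|A|^2$,
\begin{equation}\label{eq:count}
\sum_{u\in B^n}\dim V(u)=\sum_{k=1}^r\bigl(N^n-\dim R_{k,n}\bigr).
\end{equation}

Let $(f,u)$ be $k$-redundant, let $h$ be ordered, and let $h_*u'=u$. Applying $h^*_{u'}$ to a linear relation shows that $(fh,u')$ is $k$-redundant. Thus the spaces $R_{k,n}$ are preserved by the maps
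\[
(f,u)\longmapsto\sum_{h_*u'=u}(fh,u').
\]
In the Fourier basis $[f,\psi]=\sum_u\psi(u)\,(f,u)$, with $\psi\in(B^\vee)^n$, this map is $[f,\psi]\mapsto[fh,\psi h]$. So Lemma~\ref{lem:words} applies for each $k$, with $\Sigma=[d]\times B^\vee$. The left side of \eqref{eq:count} is $\dim H_i(\Mbar^A_{g,n})$ for $n\ge3$, and the theorem follows.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Sharpness}
The bound $3i+1$ is attained for $i=0$ and $i=1$. For the latter, take $A=(\bbZ/3)^2$ with basis $a,b$. The components of $\Mbar^A_{0,4}(a,b,-a-b,0)$ are Fermat cubics, traced out by the fourth lift, while $\cV_{1,0}$ vanishes on smaller sets. What is the optimal bound for $i\ge2$?

\subsection{Other actions}
Suppose that $A$ contains $(\bbZ/2)^2$. Do the vector spaces $\cV_{i,g}(X,\ell)$ carry a finitely generated $\tFSA\op$-module structure that does not come from a choice of tails?

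\begin{thebibliography}{SS19}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AF]{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem[BCK]{BCK} M. Brandt, M. Chan and S. Kannan, \emph{On the weight zero compactly supported cohomology of $\mathcal H_{g,n}$}, arXiv:2307.01819, corrected version with erratum.

\bibitem[CLP]{CLP} S. Canning, H. Larson and S. Payne, \emph{Extensions of tautological rings and motivic structures in the cohomology of $\Mbar_{g,n}$}, arXiv:2307.08830.

\bibitem[CKT]{CKT} M. Chang-Lee, S. Kannan and P. Tosteson, \emph{Representation stability for moduli spaces of admissible covers}, arXiv:2506.22640.

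\bibitem[Che]{Chen} C. Chen, \emph{Stability phenomena in Deligne--Mumford compactifications via Morse theory}, arXiv:2511.13695.

\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Hig]{Hig} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann and T. Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos. Math. \textbf{141} (2005), 926--978.

\bibitem[Pet]{Pet} D. Petersen, \emph{The operad structure of admissible $G$-covers}, Algebra Number Theory \textbf{7} (2013).

\bibitem[SS17]{SS17} S. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\bibitem[SS19]{SS19} S. Sam and A. Snowden, \emph{Representations of categories of $G$-maps}, J. Reine Angew. Math. \textbf{750} (2019); arXiv:1410.6054.

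\bibitem[Tos]{Tos} P. Tosteson, \emph{Stability in the homology of Deligne--Mumford compactifications}, Compos. Math. \textbf{157} (2021); arXiv:1801.03894.

\end{thebibliography}

\end{document}
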